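\documentclass{amsart}
\usepackage{geometry, amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Ric}{\mathcal{L}}
\newcommand{\geo}{\mathsf{a}_{N,p}}
\newcommand{\euc}{\mathsf{a}^{\rm E}_{N,p}}

\title[Agmon estimates for the $p-$Laplacian]{Agmon estimates with optimal constants\\ for the $p-$Laplacian in general open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study eigenfunctions of the Dirichlet $p-$Laplacian on an arbitrary open set, whose eigenvalue $\lambda$ is smaller than the Poincar\'e constant at infinity $\E$. We prove that they decay exponentially in the geodesic distance, with an explicit exponent. This is Agmon's exponent for $p=2$, and it vanishes like $(\E-\lambda)^{1/\min\{p,2\}}$ at the threshold. In every dimension $N\ge 2$, it is optimal up to a factor depending only on $p$. Moreover, it cannot be multiplied by any constant larger than $1$: this holds in each dimension $N\ge 2$ if $p\le 2$, and among dimension-free estimates if $p>2$. In particular, the decay rate $((\E-\lambda)/(p-1))^{1/p}$ suggested by the one-dimensional equation fails for every $p\ne 2$.
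\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Agmon's exponent}
Let $u$ be an eigenfunction of the Dirichlet-Laplacian on an open set $\Omega\subseteq\R^N$, with eigenvalue $\lambda$ smaller than the bottom $\E$ of the essential spectrum. Agmon's method \cite{Ag} gives
\[
|u(x)|\le C_\alpha\,e^{-\alpha\,|x|},\qquad \text{for every}\ \alpha<\sqrt{\E-\lambda}.
\]
The exponent sees the set only through the two numbers $\lambda$ and $\E$. Separation of variables in a set with a cylindrical end shows that it cannot be increased. An integral version of this estimate, on the ends of a Riemannian manifold, is due to Li and Wang \cite{LW}; see also \cite{HL}.

\subsection{The case of the $p-$Laplacian}
We look for the quantity which replaces $\sqrt{\E-\lambda}$ when $1<p<\infty$ and $u\in W^{1,p}_0(\Omega)\setminus\{0\}$ is a weak solution of
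\begin{equation}\label{eq}
-\Delta_p u=\lambda\,|u|^{p-2}\,u
\end{equation}
in $\Omega$. Such a $u$ is an {\it eigenfunction}, and its {\it eigenvalue} $\lambda$ is necessarily positive. We set
\[
\lambda_{1,p}(\Omega)=\inf_{\varphi\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla\varphi|^p\,dx}{\int_\Omega|\varphi|^p\,dx},\qquad
\E_p(\Omega)=\sup_{R>0}\lambda_{1,p}\big(\Omega\setminus\overline{B_R}\big).
\]
Brasco, Briani and Prinari proved in \cite[Main Theorem]{BBP} that the Ljusternik-Schnirelmann levels smaller than $\E_p(\Omega)$ are eigenvalues, and that their eigenfunctions decay exponentially in $|x|$. The first of these levels is $\lambda_{1,p}(\Omega)$. Later, Brasco, Briani and Franzina \cite{BBF} identified $\E_p(\Omega)$ with the bottom of a variational essential spectrum.

The only decay exponent we know of in this generality is the one in the proof of \cite[Proposition 3.1]{BBP}. It is of order $(\E_p(\Omega)-\lambda)^p$ near the threshold, and it grows logarithmically with $\E_p(\Omega)$. When $\E_p(\Omega)=+\infty$, the decay is shown in \cite{BBP} to be faster than any exponential, with no rate.

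There is a natural guess for the correct exponent. The function $e^{-\alpha\,x_1}$ solves $-\Delta_pu+\E\,u^{p-1}=\lambda\,u^{p-1}$ when
\begin{equation}\label{guess}
\alpha=\left(\frac{\E-\lambda}{p-1}\right)^\frac1p.
\end{equation}
We will see that eigenfunctions may decay more slowly than this, whenever $p\ne2$.

\subsection{Main result}
For $1<p\le 2$, we set
\begin{equation}\label{kappa}
\kappa_p=\max_{0\le t\le 1/2}\Big\{(1-t)^p-t^p+p\,t^{p-1}\Big\}.
\end{equation}
Thus $\kappa_2=1$, while $\kappa_p\ge p\,2^{1-p}>1$ for $p<2$. For $0\le\lambda<\E<+\infty$, we define $\alpha_p=\alpha_p(\lambda,\E)$ as the unique positive solution of
\begin{equation}\label{alpha}
\begin{cases}
\E-\kappa_p\,\alpha_p^p=\lambda,&\text{if}\ 1<p\le2,\\[1mm]
\big(\E^\frac1p+\alpha_p\big)^{p-1}\,\big(\E^\frac1p-(p-1)\,\alpha_p\big)=\lambda,&\text{if}\ p\ge2.
\end{cases}
\end{equation}
This function is continuous, homogeneous of degree $1/p$, increasing in $\E$ and decreasing in $\lambda$ (see \eqref{dG} below). We have $\alpha_2=\sqrt{\E-\lambda}$ and, for $p\ge2$,
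\begin{equation}\label{asym}
\alpha_p(\lambda,\E)\sim \E^{\frac1p-\frac12}\,\sqrt{\frac{2\,(\E-\lambda)}{p\,(p-1)}},\qquad\text{as}\ \lambda\nearrow\E.
\end{equation}
We call $d:\Omega\to[0,+\infty)$ {\it admissible} if it is locally Lipschitz and $|\nabla d|\le1$ almost everywhere. We then write
\[
\Omega_t=\{x\in\Omega\,:\,d(x)>t\},\qquad\text{for}\ t\in\R.
\]
The main examples are $d(x)=|x|$ and, for connected $\Omega$, the geodesic distance in $\Omega$ from a point.

\begin{main}
Let $1<p<\infty$, let $\Omega\subseteq\R^N$ be an open set and let $d$ be admissible. Let $u$ be an eigenfunction with eigenvalue $\lambda<\E_p(\Omega)$. Then:
\begin{itemize}
\item if $\E_p(\Omega)<+\infty$, we have
\begin{equation}\label{decay}
|u(x)|\le C\,\|u\|_{L^p(\Omega)}\,e^{-\alpha\,d(x)},\qquad\text{for every}\ x\in\Omega,
\end{equation}
with $\alpha=\alpha_p(\lambda,\E_p(\Omega))$ if $p\ne2$, and with every smaller $\alpha$ if $p=2$;
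\item if $\E_p(\Omega)=+\infty$, for every $0<c<\alpha_p(0,1)$ we have
\begin{equation}\label{super}
|u(x)|\le C\,\|u\|_{L^p(\Omega)}\,\exp\left(-c\int_0^{(d(x)-1)_+}\lambda_{1,p}(\Omega_t)^\frac1p\,dt\right),\qquad\text{for every}\ x\in\Omega.
\end{equation}
\end{itemize}
The constant $C$ depends only on $N,p,\lambda,\Omega,d$ and on $\alpha$ or $c$.
\end{main}

We prove two optimality results. The first one concerns the integral estimate behind the Main Theorem. For this estimate, $\alpha_p$ is exactly the best dimension-free exponent, for all values of $p$, $\lambda$ and $\E$.

\begin{teo}[Sharp tail estimate]\label{teo:tail}
Let $1<p<\infty$ and $0<\lambda<\E<+\infty$. Let $\Omega\subseteq\R^N$ be open, let $d$ be admissible and suppose that $\lambda_{1,p}(\Omega_t)\ge\E$. If $u\in W^{1,p}_0(\Omega)$ solves \eqref{eq} in $\Omega_t$, then
\begin{equation}\label{tail}
\|u\|_{L^p(\Omega_{t+s})}\le e^{1-\alpha_p(\lambda,\E)\,s}\,\|u\|_{L^p(\Omega_t)},\qquad\text{for every}\ s\ge0.
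\end{equation}
The statement becomes false if $e^{1-\alpha_p s}$ is replaced by $C\,e^{-\beta s}$, for any $\beta>\alpha_p$ and $C>0$ depending only on $p,\lambda,\E$.
\end{teo}

The second one concerns \eqref{decay} itself. Let $\geo(\lambda,\E)$ be the supremum of the numbers $\alpha$ with the following property: $e^{\alpha d}\,u$ is bounded for every open $\Omega\subseteq\R^N$ with $\E_p(\Omega)\ge\E$, every eigenfunction $u$ with eigenvalue $\lambda$ and every admissible $d$. We define $\euc(\lambda,\E)$ in the same way, by allowing only $d(x)=|x|$.

\begin{teo}[Optimality of the exponent]\label{teo:opt}
Let $1<p<\infty$, $N\ge2$ and $0<\lambda<\E<+\infty$.
\begin{enumerate}
\item There exists $C_p$, depending only on $p$, such that
\[
\alpha_p(\lambda,\E)\le\geo(\lambda,\E)\le\euc(\lambda,\E)\le C_p\,\alpha_p(\lambda,\E).
\]
For $p=2$ we can take $C_2=1$. For $p\ne2$ the first inequality is strict.
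\item If $1<p\le2$, then $\displaystyle\lim_{\lambda\nearrow\E}\frac{\euc(\lambda,\E)}{\alpha_p(\lambda,\E)}=1$.
\item If $p>2$, then $\displaystyle\lim_{\lambda\nearrow\E}\,\inf_{N\ge2}\frac{\geo(\lambda,\E)}{\alpha_p(\lambda,\E)}=1$.
\end{enumerate}
\end{teo}

\begin{rem}[Consequences and open questions]
The upper bounds in Theorem \ref{teo:opt} are obtained with first eigenfunctions of connected sets. By (2) and (3), there is no $p$ for which the exponent in \eqref{decay} can be multiplied by a constant larger than $1$. Moreover, in every dimension $N\ge2$,
\[
\inf_{0<\lambda<\E}\frac{\euc(\lambda,\E)}{(\E-\lambda)^{1/p}}=
\begin{cases}\kappa_p^{-1/p},&\text{if}\ 1<p\le2,\\ 0,&\text{if}\ p>2.\end{cases}
\]
Thus \eqref{guess} has the wrong constant for $p<2$ and the wrong order for $p>2$.

Two questions are left open. For $p\ne2$ and a fixed ratio $\lambda/\E$, we determine $\geo$ and $\euc$ only up to the factor $C_p$. For $p>2$, we do not compute the limit in (3) for a fixed dimension, or with $\euc$ in place of $\geo$.
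\end{rem}

\begin{rem}[On the proofs]
We show that, on $\Omega_t$, the measure $|u|^p\,dx$ supports a Poincar\'e inequality with constant $\alpha_p^p$. For $p=2$, this is the starting point of \cite{Ag, LW, HL}. For general $p$, convexity inequalities were combined with Hardy inequalities in a similar spirit by Fleckinger, Harrell and de Th\'elin \cite{FHT}, to get decay at the boundary. That a Poincar\'e inequality for a finite measure forces exponential tails is known, see \cite{LW,BK}. The number $\kappa_p$ is also known, as a smoothness constant of the $p-$th power, see for instance \cite{Pi}.

Most of the work goes into the examples. For $p<2$, we use a rapidly oscillating potential with tall narrow peaks. We turn it into a family of small holes, following the idea of Cioranescu and Murat \cite{CM}. For $p>2$, we use a winding channel in high dimension.
\end{rem}

\subsection{Plan of the paper}
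Section \ref{sec:2} collects some inequalities and two facts on Poincar\'e constants. In Section \ref{sec:3} we prove the integral estimates, including \eqref{tail}. The Main Theorem follows in Section \ref{sec:4}. Section \ref{sec:5} contains the examples, which complete the proofs of Theorems \ref{teo:tail} and \ref{teo:opt}. The holes are constructed in Appendix \ref{sec:A}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation and known facts}
We set $q=p/(p-1)$ and write $\|\cdot\|$ for the norm of $L^p(\Omega)$. A {\it cut-off at level $t$} is a function $\eta=g\circ d$, where $g\ge0$ is bounded, Lipschitz and vanishes on $(-\infty,t]$. If $w\in W^{1,p}_0(\Omega)$, then $\eta\,w\in W^{1,p}_0(\Omega_t)$. This is clear for $w\in C^\infty_0(\Omega)$, and it follows in general by density.

We use the classical regularity theory for $-\Delta_pu+Q\,|u|^{p-2}\,u=0$ with $Q$ bounded, see \cite{DiB,LU,Tr}. Solutions are $C^1$, and their local H\"older norms are controlled by their $L^p$ norm. On a bounded smooth set, solutions with bounded boundary values are bounded. On a connected set, nontrivial nonnegative solutions are positive.

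From \cite{BBP} we take two facts. First, $\lambda_{1,p}(\Omega)$ is an eigenvalue if it is smaller than $\E_p(\Omega)$. Second, by \cite[Lemma 2.5 and Proposition 3.1]{BBP}, an eigenfunction with $\lambda<\E_p(\Omega)$ satisfies $|u(x)|\le C\,\|u\|\,e^{-\delta|x|}$, with $C,\delta>0$ independent of $u$. Hence
\begin{equation}\label{Lr}
\|u\|_{L^r(\Omega)}\le C(N,p,\lambda,\Omega,r)\,\|u\|,\qquad\text{for every}\ 0<r\le\infty.
\end{equation}

\subsection{Convexity inequalities}
For $z,a\in\R^N$, we consider the Taylor remainder
\[
\Rem(z,a)=|z|^p-|a|^p-p\,\langle|a|^{p-2}\,a,z-a\rangle\ge0.
\]
If $p\ge2$ and $b=z-a$, then
\begin{equation}\label{taylor}
\Rem(z,a)=\int_0^1s\,\mathcal{H}_{z-sb}(b)\,ds,\qquad\text{where}\ \mathcal{H}_\xi(b)=p\,|\xi|^{p-2}\,|b|^2+p\,(p-2)\,|\xi|^{p-4}\,\langle\xi,b\rangle^2.
\end{equation}

\begin{lm}\label{lm:point}
If $1<p\le2$, then $\Rem(a+b,a)\le\kappa_p\,|b|^p$, and $\kappa_p$ can be replaced by $p/2$ when $|a|\ge|b|$. If $p>2$, there exists $c_p>0$ such that
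\begin{equation}\label{low1}
\Rem(z,z-b)\ge c_p\,(|z|+|b|)^{p-2}\,|b|^2.
\end{equation}
Moreover, for $p>2$ and $0<K<p\,(p-1)/2$, there exists $\beta_0=\beta_0(p,K)>0$ such that
\begin{equation}\label{low2}
\Rem(z,z-b)\ge2\,K\,\beta\,\frac{|\langle b,z\rangle|}{|z|}-K\,\beta^2,\qquad\text{for}\ |z|\ge1,\ 0<\beta\le\beta_0.
\end{equation}
\end{lm}
\begin{proof}
Let $p\le2$. We can suppose that $|b|=1$, $|a|=t>0$ and $\langle a,b\rangle=t\,c$, with $|c|\le1$. Then
\[
\Rem(a+b,a)=(t^2+2\,t\,c+1)^\frac p2-t^p-p\,t^{p-1}\,c.
\]
If $t\le1/2$, we have $2\,t\,c+1\ge0$ and the right-hand side is nonincreasing in $c$. For $c=-1$, it is the function in \eqref{kappa}. If $t\ge1/2$, concavity of the power $p/2$ bounds it by $(p/2)\,t^{p-2}\le p\,2^{1-p}\le\kappa_p$. This proves the first two claims.

Let $p>2$. Two vectors lie in a plane, so no constant depends on $N$. The function $(z,b)\mapsto\int_0^1s\,|z-s\,b|^{p-2}\,ds$ is continuous, homogeneous of degree $p-2$ and positive outside the origin. Thus \eqref{taylor} gives \eqref{low1}.

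For $|z|=1$, the form $\mathcal{H}_z$ is positive definite and $\mathcal{H}_z(b)\ge p\,(p-1)\,\langle b,z\rangle^2$. By \eqref{taylor}, continuity and homogeneity, there exists $t_0>0$ such that
\[
\Rem(z,z-b)\ge K\,\frac{\langle b,z\rangle^2}{|z|^2},\qquad\text{for}\ |z|\ge1,\ |b|\le t_0.
\]
This implies \eqref{low2} for $|b|\le t_0$. For $|b|>t_0$, \eqref{low1} gives $\Rem(z,z-b)\ge c_p\,t_0\,|b|$. It is then enough to take $\beta_0=c_p\,t_0/(2K)$.
\end{proof}

For two vector fields $a,b\in L^p(\Omega;\R^N)$, we will write
\begin{equation}\label{ABSI}
A=\|a\|,\qquad B=\|b\|,\qquad S=\|a+b\|,\qquad I=\int_\Omega\langle|a|^{p-2}\,a,b\rangle\,dx.
\end{equation}
For $p\ge2$ we also set $G(S,B)=(S+B)^{p-1}\,(S-(p-1)\,B)$. Then $G(\E^{1/p},\alpha_p)=\lambda$, $\alpha_p\le\E^{1/p}/(p-1)$ and
\begin{equation}\label{dG}
\partial_SG=p\,(S+B)^{p-2}\,(S-(p-2)\,B),\qquad\partial_BG=-p\,(p-1)\,B\,(S+B)^{p-2}.
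\end{equation}

\begin{lm}\label{lm:int}
If $1<p\le2$, we have
\begin{equation}\label{int1}
A^p+p\,I\ge S^p-\kappa_p\,B^p+\left(\kappa_p-\frac p2\right)\int_{\{|a|>|b|\}}|b|^p\,dx.
\end{equation}
If $p\ge2$, we have
\begin{equation}\label{int2}
A^p+p\,I\ge S^p-p\,(p-1)\,B^2\int_0^1s\,\big((1-s)\,S+s\,A\big)^{p-2}\,ds\ge G(S,B).
\end{equation}
In both cases, if $S^p\ge\E$ and $A^p+p\,I\le\lambda$ with $0\le\lambda<\E$, then $B\ge\alpha_p(\lambda,\E)$.
\end{lm}
\begin{proof}
We have $A^p+p\,I=S^p-\int_\Omega\Rem(a+b,a)\,dx$, so \eqref{int1} follows from Lemma \ref{lm:point}. For the first inequality in \eqref{int2}, we use \eqref{taylor}, the bound $\mathcal{H}_\xi(b)\le p\,(p-1)\,|\xi|^{p-2}\,|b|^2$ and the inequalities of H\"older and Minkowski. For the second one, we use $A\le S+B$ and integrate the formula for $\partial_BG$ from $0$ to $B$.

The last claim is immediate for $p\le2$. For $p\ge2$, if $B<\alpha_p$ then \eqref{dG} gives $G(S,B)\ge G(\E^{1/p},B)>\lambda$, against \eqref{int2}.
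\end{proof}

\subsection{Picone's identity}
For $u>0$ and $\varphi\ge0$, we have (see \cite{AH})
\begin{equation}\label{picone}
|\nabla\varphi|^p-\left\langle|\nabla u|^{p-2}\,\nabla u,\nabla\frac{\varphi^p}{u^{p-1}}\right\rangle=\Rem(\nabla\varphi,\varphi\,\nabla\log u)\ge0.
\end{equation}
Thus, if $u$ is a positive solution of \eqref{eq} in $\Omega$ and $\varphi\ge0$ is Lipschitz with compact support in $\Omega$,
\begin{equation}\label{picone2}
\int_\Omega\Rem(\nabla\varphi,\varphi\,\nabla\log u)\,dx=\int_\Omega\big(|\nabla\varphi|^p-\lambda\,\varphi^p\big)\,dx.
\end{equation}
We also need a comparison principle in the style of \cite{DS}.

\begin{lm}\label{lm:comp}
Let $U$ be a bounded open set, $Q\in L^\infty(U)$ and $\varepsilon>0$. Let $u,v\in W^{1,p}(U)$ be such that $u>0$, $v$ is nonnegative and bounded, and $(v-u)_+\in W^{1,p}_0(U)$. If
\[
-\Delta_pv+(Q+\varepsilon)\,v^{p-1}\le0\le-\Delta_pu+Q\,u^{p-1},\qquad\text{weakly in}\ U,
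\]
then $v\le u$.
\end{lm}
\begin{proof}
For $\sigma>0$, set $u_\sigma=u+\sigma$ and $\Phi=(v^p-u_\sigma^p)_+$. The functions $\Phi/v^{p-1}$ and $\Phi/u_\sigma^{p-1}$ belong to $W^{1,p}(U)$ and lie between $0$ and a multiple of $(v-u)_+$. Hence they belong to $W^{1,p}_0(U)$. We use them to test the two inequalities, and we subtract. On $\{v>u_\sigma\}$, the gradient terms add up to two expressions of the form \eqref{picone}. Therefore
\[
0\le\int_U\left[Q\,\Big(\frac{u}{u_\sigma}\Big)^{p-1}-Q-\varepsilon\right]\Phi\,dx.
\]
As $\sigma\searrow0$, the right-hand side converges to $-\varepsilon\int_U(v^p-u^p)_+\,dx$.
\end{proof}

\subsection{Two facts on Poincar\'e constants}

\begin{lm}\label{lm:levels}
If $d$ is admissible, then $\lim_{t\to+\infty}\lambda_{1,p}(\Omega_t)\ge\E_p(\Omega)$.
\end{lm}
\begin{proof}
The limit $\Lambda$ exists by monotonicity, and we can suppose that it is finite. Take $\varphi_n\in C^\infty_0(\Omega_n)$ with $\|\varphi_n\|=1$ and $\|\nabla\varphi_n\|^p\to\Lambda$. This sequence converges pointwise to $0$. By Rellich's Theorem, it converges to $0$ in $L^p_{\rm loc}(\R^N)$. For $\zeta(x)=\min\{(|x|-R)_+,1\}$, we then get $\|\zeta\,\varphi_n\|\to1$ and $\|\nabla(\zeta\,\varphi_n)\|\le\|\nabla\varphi_n\|+o(1)$. Thus $\lambda_{1,p}(\Omega\setminus\overline{B_R})\le\Lambda$, for every $R>0$.
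\end{proof}

\begin{lm}[Creating an eigenvalue]\label{lm:core}
Let $T\subseteq\R^N$ be a nonempty connected open set, with $\lambda_{1,p}(T)\ge\E>\lambda>0$. There exists a connected open set $\Omega$, which coincides with $T$ outside a ball, such that $\lambda_{1,p}(\Omega)=\lambda$ and $\E_p(\Omega)\ge\E$. It has a positive eigenfunction with eigenvalue $\lambda$.
\end{lm}
\begin{proof}
Up to a translation, we have $B_r\subseteq T$ for some $r>0$. Take $R>r$ with $\lambda_{1,p}(B_R)<\lambda$. For $t\in[r,R]$, let $\Phi_t(x)=\phi_t(|x|)\,x/|x|$, where $\phi_t$ is affine on $[0,r]$ and on $[r,2R]$, with $\phi_t(0)=0$, $\phi_t(r)=t$ and $\phi_t(s)=s$ for $s\ge2R$. These maps are bi-Lipschitz, and the differential of $\Phi_{t'}\circ\Phi_t^{-1}$ converges to the identity in $L^\infty$ as $t'\to t$. Hence $t\mapsto\lambda_{1,p}(\Phi_t(T))$ is continuous. It is larger than $\lambda$ at $t=r$ and smaller at $t=R$, so it equals $\lambda$ for some $t$.

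We take $\Omega=\Phi_t(T)$. Since $\E_p(\Omega)=\E_p(T)\ge\E$, the infimum $\lambda_{1,p}(\Omega)$ is attained in $W^{1,p}_0(\Omega)$. The modulus of a minimizer is a positive eigenfunction.
\end{proof}

\section{Integral decay estimates}\label{sec:3}

\subsection{The tail estimate}

\begin{lm}\label{lm:tail}
Let $w\in L^p(\Omega)$ and $\alpha>0$. Suppose that $\alpha\,\|\eta\,w\|\le\|w\,\nabla\eta\|$ for every cut-off $\eta$ at level $t$. Then
\[
\|w\|_{L^p(\Omega_{t+s})}\le e^{1-\alpha\,s}\,\|w\|_{L^p(\Omega_t)},\qquad\text{for every}\ s\ge0.
\]
\end{lm}
\begin{proof}
We can suppose that $s>1/\alpha$. We take $\eta=g(d-t)$, where $g(r)=e\,\alpha\,r_+$ for $r\le1/\alpha$ and $g(r)=e^{\alpha\min\{r,s\}}$ for $r\ge1/\alpha$. On $\{1/\alpha\le d-t\le s\}$ we have $|\nabla\eta|\le\alpha\,\eta$. Thus this set can be removed from both sides of $\alpha^p\,\|\eta\,w\|^p\le\|w\,\nabla\eta\|^p$. What remains implies
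\[
\alpha^p\,e^{p\,\alpha\,s}\int_{\Omega_{t+s}}|w|^p\,dx\le(e\,\alpha)^p\int_{\Omega_t}|w|^p\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{tail}]
Let $\eta$ be a cut-off at level $t$ with $\|\eta\,u\|=1$. We set $a=\eta\,\nabla u$ and $b=u\,\nabla\eta$. Since $a+b=\nabla(\eta\,u)$, we have $S^p\ge\E$. By testing \eqref{eq} with $\eta^p\,u$, we get $A^p+p\,I=\lambda$. Lemma \ref{lm:int} gives $\|u\,\nabla\eta\|\ge\alpha_p$. By homogeneity, Lemma \ref{lm:tail} applies with $\alpha=\alpha_p$.
\end{proof}

\subsection{Powers of an eigenfunction}
Since $\lambda_{1,p}(\Omega_t)$ may stay below $\E_p(\Omega)$ for all $t$, estimate \eqref{tail} does not reach the exponent $\alpha_p(\lambda,\E_p(\Omega))$. To reach it, we work with $|u|^\gamma$ for $\gamma$ close to $1$.

\begin{lm}\label{lm:power}
Let $u$ be an eigenfunction with $\lambda<\E_p(\Omega)$. Let $\gamma>1/q$ and $m=p\,\gamma-p+1>0$. Then $w=|u|^\gamma\in W^{1,p}_0(\Omega)$. For every cut-off $\eta$, the fields $a=\eta\,\nabla w$ and $b=w\,\nabla\eta$ satisfy
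\begin{equation}\label{power}
A^p+\frac{p\,\gamma}{m}\,I=\frac{\gamma^p}{m}\,\lambda\,\|\eta\,w\|^p.
\end{equation}
Moreover, there exists $C=C(N,p,\lambda,\gamma)$ such that
\begin{equation}\label{moser}
\|u\|_{L^\infty(\Omega_{t+1/2})}\le C\,\|u\|_{L^{p\gamma}(\Omega_t)},\qquad\text{for every}\ t\in\R.
\end{equation}
\end{lm}
\begin{proof}
If $\gamma\ge1$, we get \eqref{power} by testing with $\eta^p\,|u|^{m-1}\,u$, which is allowed because $u$ is bounded. If $\gamma<1$, we test with $\eta^p\,{\rm sign}(u)\,((|u|+\sigma)^m-\sigma^m)$, for $\sigma>0$. The choice $\eta\equiv1$ and \eqref{Lr} give
\[
m\int_\Omega(|u|+\sigma)^{p\gamma-p}\,|\nabla u|^p\,dx\le\lambda\int_\Omega|u|^{p\gamma}\,dx<+\infty.
\]
Thus $|u|^{\gamma-1}\,|\nabla u|\in L^p(\{u\ne0\})$, and $(|u|+\sigma)^\gamma-\sigma^\gamma$ converges to $w$ in $W^{1,p}(\Omega)$ as $\sigma\searrow0$. For a general $\eta$, \eqref{power} now follows by dominated convergence.

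Estimate \eqref{moser} is obtained by Moser's iteration. From \eqref{power} and Young's inequality, we have
\[
\|\nabla(\eta\,w)\|\le C\,\gamma\,\big\|(\eta+|\nabla\eta|)\,w\big\|.
\]
The same $C$ works for all larger $\gamma$, since $\gamma/m$ and $1/m$ are decreasing. Let $\chi=1+1/N$, $\gamma_i=\chi^i\,\gamma$ and $t_i=t+(1-2^{-i})/2$. We take a cut-off at level $t_i$ with $\eta\le1$, $\eta=1$ on $\Omega_{t_{i+1}}$ and $|\nabla\eta|\le2^{i+2}$. The embedding $W^{1,p}(\R^N)\hookrightarrow L^{\chi p}(\R^N)$ gives
\[
\|u\|_{L^{p\gamma_{i+1}}(\Omega_{t_{i+1}})}\le(C\,2^i\,\gamma_i)^\frac{1}{\gamma_i}\,\|u\|_{L^{p\gamma_i}(\Omega_{t_i})}.
\]
The infinite product of these constants converges, and \eqref{moser} follows.
\end{proof}

\begin{lm}\label{lm:end}
Let $p\ne2$ and $0<\lambda<\E<+\infty$. There exist $\gamma>1/q$, $\E'<\E$ and $\alpha'>\alpha_p(\lambda,\E)$, depending only on $p,\lambda,\E$, with the following property. With the notation \eqref{ABSI} and $m=p\,\gamma-p+1$,
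\[
S^p\ge\E'\quad\text{and}\quad A^p+\frac{p\,\gamma}{m}\,I\le\frac{\gamma^p}{m}\,\lambda\qquad\Longrightarrow\qquad B\ge\gamma\,\alpha'.
\]
\end{lm}
\begin{proof}
We write $\alpha=\alpha_p(\lambda,\E)$ and argue by contradiction. Let $\varepsilon$ run along an infinitesimal sequence having the sign of $p-2$, and take $\gamma=1+\varepsilon$. For each $\varepsilon$, we find fields $a,b$ on some open set which satisfy the second hypothesis, together with
\begin{equation}\label{contra}
S^p\ge\E-\varepsilon^2,\qquad B\le(1+\varepsilon)\,\alpha+\varepsilon^2.
\end{equation}
Since $|I|\le A^{p-1}B$, the four quantities \eqref{ABSI} stay bounded. We have $\gamma/m=1-(p-1)\,\varepsilon+O(\varepsilon^2)$ and $\gamma^p/m=1+O(\varepsilon^2)$. Therefore
\begin{equation}\label{star}
A^p+p\,I\le\lambda+p\,(p-1)\,\varepsilon\,I+O(\varepsilon^2).
\end{equation}
{\it Case $p<2$.} Here $\varepsilon<0$. By \eqref{int1}, \eqref{contra} and \eqref{star}, we get
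\[
p\,\kappa_p\,\alpha^p\,|\varepsilon|+\left(\kappa_p-\frac p2\right)\int_{\{|a|>|b|\}}|b|^p\,dx\le p\,(p-1)\,|\varepsilon|\,|I|+O(\varepsilon^2).
\]
Thus the integral tends to $0$. By using H\"older's inequality on $\{|a|>|b|\}$, we obtain $|I|\le B^p+o(1)\le\alpha^p+o(1)$. We divide the last display by $|\varepsilon|$ and pass to the limit. This gives $\kappa_p\le p-1$, which is false.
\vskip.2cm\noindent
{\it Case $p>2$.} Here $\varepsilon>0$. Set $k=\E^{1/p}$. Up to a subsequence, $(A,B,S)$ converges to $(A_0,B_0,S_0)$, with $S_0\ge k$ and $B_0\le\alpha$. By \eqref{star}, \eqref{int2} and \eqref{dG},
\[
\lambda\ge S_0^p-p\,(p-1)\,B_0^2\int_0^1s\,\big((1-s)\,S_0+s\,A_0\big)^{p-2}\,ds\ge G(S_0,B_0)\ge G(k,\alpha)=\lambda.
\]
Equality forces $S_0=k$, $B_0=\alpha$ and $A_0=k+\alpha$. Then \eqref{star} yields
\[
\limsup I\le\frac{\lambda-(k+\alpha)^p}{p}=-\alpha\,(k+\alpha)^{p-1}.
\]
On the other hand, \eqref{int2}, \eqref{dG} and \eqref{contra} give
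\[
A^p+p\,I\ge G(S,B)\ge\lambda-p\,(p-1)\,\alpha^2\,(k+\alpha)^{p-2}\,\varepsilon+O(\varepsilon^2).
\]
By comparing with \eqref{star}, we get $\liminf I\ge-\alpha^2\,(k+\alpha)^{p-2}$. Since $k>0$, the two bounds on $I$ are incompatible.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:4}

{\it Step 1: exponential decay.} We fix a finite number $\E$ with $\lambda<\E\le\E_p(\Omega)$. Let $p\ne2$ and take $\gamma,\E',\alpha'$ from Lemma \ref{lm:end}. By Lemma \ref{lm:levels}, there exists $t$ with $\lambda_{1,p}(\Omega_t)\ge\E'$. Set $w=|u|^\gamma$. By \eqref{power} and Lemma \ref{lm:end}, we have $\gamma\,\alpha'\,\|\eta\,w\|\le\|w\,\nabla\eta\|$ for every cut-off at level $t$. Then \eqref{moser}, Lemma \ref{lm:tail} and \eqref{Lr} give
\[
\|u\|_{L^\infty(\Omega_{t+s+1/2})}\le C\,\|w\|_{L^p(\Omega_{t+s})}^{1/\gamma}\le C\,e^{-\alpha'\,s}\,\|u\|,\qquad\text{for every}\ s\ge0.
\]
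Since $u$ is continuous and $\|u\|_{L^\infty(\Omega)}\le C\,\|u\|$, this proves \eqref{decay} with the exponent $\alpha'>\alpha_p(\lambda,\E)$.

If $p=2$ and $0<\alpha<\sqrt{\E-\lambda}$, we choose $t$ with $\lambda_{1,2}(\Omega_t)\ge\lambda+\alpha^2$. We then combine \eqref{tail} with the case $\gamma=1$ of \eqref{moser}. This proves the first part of the Main Theorem. It also proves the lower bound in Theorem \ref{teo:opt} (1), which is strict for $p\ne2$.
\vskip.2cm\noindent
{\it Step 2: the case $\E_p(\Omega)=+\infty$.} If $d$ is bounded, so is the integral in \eqref{super}, and we conclude by \eqref{Lr}. Otherwise, $k(t)=\lambda_{1,p}(\Omega_t)^{1/p}$ is finite and nondecreasing, and it diverges by Lemma \ref{lm:levels}. By homogeneity, $\alpha_p(\lambda,k(t)^p)/k(t)$ converges to $\alpha_p(0,1)>c$. Set $M(t)=\|u\|_{L^p(\Omega_t)}$. For all large $t$, \eqref{tail} gives
\[
M\left(t+\frac12\right)\le e^{-c\,k(t)/2}\,M(t)\le\exp\left(-c\int_{t-1/2}^tk(\tau)\,d\tau\right)M(t).
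\]
By iterating, we obtain
\[
M(t)\le C\,\|u\|\,\exp\left(-c\int_0^{(t-1/2)_+}k(\tau)\,d\tau\right),\qquad\text{for every}\ t\in\R.
\]
By \eqref{moser}, we have $|u(x)|\le C\,M(t)$ whenever $t<d(x)-1/2$. Letting $t\nearrow d(x)-1/2$, we get \eqref{super}.\qed

\section{Some examples}\label{sec:5}

Throughout this section $N\ge2$. By scaling, $\geo$ and $\euc$ are homogeneous of degree $1/p$ in $(\lambda,\E)$, like $\alpha_p$.

\subsection{Perforated shells}
In this subsection we assume that $1<p\le N$. We consider the spherical shell
\[
U=\{x\in\R^N\,:\,0<y(x)<2L\},\qquad\text{where}\ y(x)=\pm(|x|-\rho).
\]
Here $\rho,L>0$, and $\rho>2L$ if the sign is negative. Functions of $y$ are identified with radial functions on $U$. We set
\[
h=\Delta y=\pm\frac{N-1}{|x|},\qquad\Ric[X]=-X'-h\,X+(p-1)\,|X|^q.
\]
If $X>0$ and $\psi=\exp(-\int_0^yX^{q-1})$, a direct computation gives $\Delta_p\psi=\Ric[X]\,\psi^{p-1}$.

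\begin{defi}\label{defi:perf}
Let $V\in C(\overline U)$ be nonnegative. A {\it $V-$perforation} of $U$ is a sequence of sets $H_j\subseteq U$, each a finite union of disjoint closed balls, with the following properties:
\begin{enumerate}
\item[(P1)] if, along a subsequence, $\varphi_j\rightharpoonup\varphi$ in $W^{1,p}(U)$ and $\varphi_j=0$ on $H_j$, then
\[
\liminf_{j\to\infty}\int_U|\nabla\varphi_j|^p\,dx\ge\int_U\big(|\nabla\varphi|^p+V\,|\varphi|^p\big)\,dx;
\]
\item[(P2)] for every Lipschitz $\varphi$, there exist $\varphi_j\in\varphi+W^{1,p}_0(U)$ vanishing on $H_j$, such that $\varphi_j\to\varphi$ in $L^p(U)$ and $\int_U|\nabla\varphi_j|^p\,dx$ converges to the right-hand side above;
\item[(P3)] a compact set which does not meet the support of $V$ does not meet $H_j$, for $j$ large.
\end{enumerate}
\end{defi}
Perforations always exist, by Lemma \ref{lm:perf}. In the next two lemmas, $V\ge0$ is radial and continuous on $\overline U$, and $\{H_j\}$ is a $V-$perforation.

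\begin{lm}\label{lm:coer}
Let $Z\in C^1([0,2L])$ satisfy $\Ric[Z]<V-\E$ on $[0,2L]$. For $j$ large, every $\varphi\in W^{1,p}(U)$ vanishing on $H_j$ satisfies
\begin{equation}\label{coer}
\int_U\Big(|\nabla\varphi|^p+{\rm div}\big(|\varphi|^p\,Z\,\nabla y\big)\Big)\,dx\ge\E\int_U|\varphi|^p\,dx.
\end{equation}
\end{lm}
\begin{proof}
The divergence equals $(Z'+h\,Z)\,|\varphi|^p+p\,Z\,|\varphi|^{p-2}\,\varphi\,\langle\nabla\varphi,\nabla y\rangle$. Thus, by Young's inequality,
\begin{equation}\label{young}
|\nabla\varphi|^p+{\rm div}\big(|\varphi|^p\,Z\,\nabla y\big)\ge-\Ric[Z]\,|\varphi|^p.
\end{equation}
Suppose that \eqref{coer} fails for infinitely many $j$, for functions $\varphi_j$ with unit $L^p(U)$ norm. These are then bounded in $W^{1,p}(U)$. A subsequence converges to some $\varphi$, weakly in $W^{1,p}(U)$ and strongly in $L^p(U)$. The divergence term passes to the limit. By (P1) and \eqref{young}, we get $\int_U(V-\Ric[Z])\,|\varphi|^p\,dx\le\E$. This is impossible, since $\varphi$ has unit norm.
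\end{proof}

Given a positive $X\in C^1([0,2L])$ and $0<\theta<1$, we define the barrier
\begin{equation}\label{psi}
\psi(y)=\exp\left(-\int_0^y(X+Y)^{q-1}\,d\tau\right),\qquad\text{where}\ Y(y)=\big(\theta\,(2L-y)\big)^{1-p}.
\end{equation}
It does not depend on $\rho$ or $N$. We also note that $\max_{[0,L+1]}Y\to0$, as $L\to+\infty$.

\begin{lm}\label{lm:shell}
Let $L\ge2$ and $0<\mu<\E$. Suppose that on $[0,2L]$ we have
\begin{equation}\label{hyp}
\Ric[Z]<V-\E,\qquad\Ric[X]>V-\mu,\qquad h\le(1-\theta)\,p\,X^{q-1}.
\end{equation}
For $j$ large, there exist bounded nonnegative functions $v_j\in W^{1,p}(U)$ such that
\begin{equation}\label{bvp}
-\Delta_pv_j=\mu\,v_j^{p-1}\ \text{in}\ U\setminus H_j,\qquad v_j=1\ \text{on}\ \{y=0\},\qquad v_j=0\ \text{on}\ \{y=2L\}\cup H_j.
\end{equation}
A subsequence converges weakly in $W^{1,p}(U)$ to a function $v\ge\psi$, which satisfies
\begin{equation}\label{mass}
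(\E-\mu)\int_Uv^p\,dx\le\int_{\{0<y<1\}}(1+V)\,dx+|Z(0)|\,|\partial B_\rho|.
\end{equation}
\end{lm}
\begin{proof}
Let $\mathcal{A}=(1-y)_++W^{1,p}_0(U)$. On this class, the integral of the divergence in \eqref{coer} is the constant $-Z(0)\,|\partial B_\rho|$. Hence, on the elements of $\mathcal{A}$ vanishing on $H_j$, the functional $\int_U(|\nabla\varphi|^p-\mu\,|\varphi|^p)\,dx$ is coercive, uniformly for $j$ large. It has a nonnegative minimizer $v_j$, which solves \eqref{bvp} and is bounded.

By (P2), the sequence $\{v_j\}$ is bounded in $W^{1,p}(U)$. By (P1), (P2) and the density of Lipschitz functions in $\mathcal{A}$, any weak limit point $v$ minimizes
\[
\mathcal{F}(\varphi)=\int_U\big(|\nabla\varphi|^p+(V-\mu)\,|\varphi|^p\big)\,dx
\]
over $\mathcal{A}$. We get \eqref{mass} from $\mathcal{F}(v)\le\mathcal{F}((1-y)_+)$ and \eqref{young}. Moreover, $v$ is a positive solution of $-\Delta_pv+(V-\mu)\,v^{p-1}=0$ in $U$.

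We have $\psi\le(1-y/(2L))^{1/\theta}$ and $|\psi'|\le C\,\psi/(2L-y)$. Thus $\psi$ is Lipschitz and belongs to $\mathcal{A}$. The quantity $(X+Y)^q-X^q$ is larger than both $Y^q$ and $q\,X^{q-1}\,Y$, hence
\[
(X+Y)^q\ge X^q+\theta\,Y^q+(1-\theta)\,q\,X^{q-1}\,Y.
\]
Since $Y'=(p-1)\,\theta\,Y^q$, it follows that
\[
\Ric[X+Y]\ge\Ric[X]+\big((1-\theta)\,p\,X^{q-1}-h\big)\,Y\ge V-\mu+\varepsilon,
\]
for some $\varepsilon>0$. This means that $-\Delta_p\psi+(V-\mu+\varepsilon)\,\psi^{p-1}\le0$. Lemma \ref{lm:comp} gives $\psi\le v$.
\end{proof}

\subsection{A single shell: end of the proof of Theorem \ref{teo:tail}}
Let $\beta>\alpha_p(\lambda,\E)$ and $C>0$. We choose $0<\lambda'<\lambda$ and $\E'>\E$ such that $\alpha:=\alpha_p(\lambda',\E')<\beta$. For $p<2$, let $t_p$ be a maximum point in \eqref{kappa}. It is positive, because $\kappa_p>1$. We define the constants
\[
\zeta=\begin{cases}-(1-t_p)\,\alpha,&\text{if}\ p<2,\\ (\E')^{1/p},&\text{if}\ p\ge2,\end{cases}
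\qquad\xi=\zeta+\alpha>0,\qquad V=\E'-|\zeta|^p\ge0,
\]
and we take $X=\xi^{p-1}$, $Z=|\zeta|^{p-2}\,\zeta$. By \eqref{alpha}, in both cases
\[
(p-1)\,|Z|^q-p\,\zeta\,Z=V-\E',\qquad(p-1)\,X^q-p\,\zeta\,X=V-\lambda'.
\]
We fix $\theta\in(0,1)$ with $\zeta<(1-\theta)\,\xi$. We take $\rho=(N-1)/(p\,|\zeta|)$ and $y={\rm sign}(\zeta)\,(|x|-\rho)$. For fixed $L\ge2$ and $N\to\infty$, we have
\[
h\to p\,\zeta\qquad\text{and}\qquad(|x|/\rho)^{N-1}\to e^{p\,\zeta\,y},\qquad\text{uniformly for}\ y\in[0,2L].
\]
Thus \eqref{hyp} holds with $\mu=\lambda$, for $N$ large depending on $L$. For such $N$, the function $v$ of Lemma \ref{lm:shell} satisfies $\int_Uv^p\,dx\le C_1\,|\partial B_\rho|$, with $C_1$ independent of $L$ and $N$. It also satisfies
\[
\int_{U\cap\{y>L\}}v^p\,dx\ge\frac{|\partial B_\rho|}{2}\int_L^{L+1}\psi^p\,e^{p\,\zeta\,y}\,dy=|\partial B_\rho|\,e^{-p\,(\alpha+o(1))\,L},\qquad\text{as}\ L\to+\infty.
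\]
We choose $L$, then $N$, then $j$ large along the subsequence, and obtain
\[
\|v_j\|_{L^p(U\cap\{y>L\})}>C\,e^{-\beta\,L}\,\|v_j\|_{L^p(U)}.
\]
Finally, we take $\Omega=\{y<2L\}\setminus H_j$ and $d=y_+$. We let $u=v_j$ in $U$ and $u=(1+y)_+$ in $\{y\le0\}$. Then $u\in W^{1,p}_0(\Omega)$ solves \eqref{eq} in $\Omega_0=U\setminus H_j$, and $\lambda_{1,p}(\Omega_0)\ge\E$ by \eqref{coer}. This is the required counterexample, with $t=0$ and $s=L$.\qed

\subsection{Infinitely many shells: Theorem \ref{teo:opt} for $p\le2$}
We write $\Ric_0[X]=-X'+(p-1)\,|X|^q$, and we denote by $\overline f$ the mean value of a periodic function $f$.

\begin{prop}\label{prop:periodic}
Let $1<p\le N$ and $0<\lambda<\E$. Let $X,Z\in C^1(\R)$ and $V\in C(\R)$ be $\ell-$periodic, with
\[
X>0,\qquad V\ge0,\qquad\Ric_0[Z]<V-\E,\qquad\Ric_0[X]>V-\lambda.
\]
Then $\euc(\lambda,\E)\le\overline{X^{q-1}}$.
\end{prop}
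\begin{proof}
We fix $\beta>\overline{X^{q-1}}$.
\vskip.2cm\noindent
{\it Preparation.} We can suppose that $V$ vanishes near $\ell\,\mathbb{Z}$. Indeed, let $\widetilde V\ge0$ be a continuous $\ell-$periodic function with this property, and set
\[
f=V-\widetilde V,\qquad E(r)=\int_0^r\big(f-\overline f\,\big)\,d\tau.
\]
As $\|f\|_{L^1(0,\ell)}\to0$, the periodic function $E$ converges uniformly to $0$, and $\Ric_0[X+E]-\widetilde V$ converges uniformly to $\Ric_0[X]-V$. The same holds for $Z$. So we can replace $(X,Z,V)$ by $(X+E,Z+E,\widetilde V)$.

We fix $0<\mu<\lambda$ with $\Ric_0[X]>V-\mu$, and $\theta=1/2$. We take a multiple $L\ge2$ of $\ell$, so large that the barrier \eqref{psi} satisfies $\psi(L)>e^{-\beta L}$. We consider the potential $V(|x|)$ on the shells
\[
O_n=\{nL<|x|<(n+1)L\},\qquad U_n=\{nL<|x|<(n+2)L\}.
\]
On $U_n$ we take $y=|x|-nL$, so that $0<h\le(N-1)/(nL)$. Hence there exists $n_0$ such that \eqref{hyp} holds on $U_n$ for every $n\ge n_0$. Let $\{H_{n,j}\}_j$ be a $V-$perforation of $O_n$.
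\vskip.2cm\noindent
{\it Crossing one shell.} We claim that for every $n\ge n_0$ there exists $J_n$ with the following property. If $i,j\ge J_n$, problem \eqref{bvp} on $U_n$, with holes $H_{n,i}\cup H_{n+1,j}$, has a bounded nonnegative solution which is at least $e^{-\beta L}$ on the sphere $\{|x|=(n+1)L\}$.

Otherwise, the property fails along two strictly increasing sequences $i_k,j_k$. The sets $H_{n,i_k}\cup H_{n+1,j_k}$ form a $V-$perforation of $U_n$, directly by Definition \ref{defi:perf}. Lemma \ref{lm:shell} provides solutions which converge weakly, up to a subsequence, to some $v\ge\psi$. By (P3), a fixed neighborhood of the sphere is eventually free of holes. By the local H\"older estimates, the convergence is uniform on the sphere. Since $\psi(L)>e^{-\beta L}$, we have a contradiction.
\vskip.2cm\noindent
{\it The open set.} We choose indices $j_n$ such that $j_n,j_{n+1}\ge J_n$, and such that \eqref{coer} holds on $O_n$ with holes $H_{n,j_n}$. The set
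\[
T=\{|x|>n_0L\}\setminus\bigcup_{n\ge n_0}H_{n,j_n}
\]
is open and connected. For $\varphi\in C^\infty_0(T)$, we sum \eqref{coer} over $n$. The divergence terms add up to zero, so $\lambda_{1,p}(T)\ge\E$. Let $\Omega$ and $u>0$ be given by Lemma \ref{lm:core}.

For $n$ large, let $m_n>0$ be the minimum of $u$ on $\{|x|=nL\}$. We apply Lemma \ref{lm:comp} in $U_n\cap T$, with $Q=-\lambda$ and $\varepsilon=\lambda-\mu$. It shows that $u/m_n$ lies above the solution of the previous step. Hence $m_{n+1}\ge e^{-\beta L}\,m_n$ for all large $n$. Therefore $e^{\alpha|x|}\,u$ is unbounded for every $\alpha>\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:opt} for $1<p\le2$]
We first apply Proposition \ref{prop:periodic} to the constants given by $Z=0$, $V=\E+\varepsilon$ and $(p-1)\,X^q=\E-\lambda+2\,\varepsilon$. As $\varepsilon\searrow0$, we get
\[
\euc(\lambda,\E)\le\left(\frac{\E-\lambda}{p-1}\right)^\frac1p=\left(\frac{\kappa_p}{p-1}\right)^\frac1p\alpha_p(\lambda,\E).
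\]
This completes (1), and it gives (2) for $p=2$.

Let $p<2$ and $0<\delta<\kappa_p$. We will show that
\begin{equation}\label{goal}
\euc(\E-\delta,\E)\le1,\qquad\text{for all large}\ \E.
\end{equation}
By homogeneity, the upper limit in (2) is then at most $(\kappa_p/\delta)^{1/p}$, and we conclude by letting $\delta\nearrow\kappa_p$.

Let $t=t_p>0$ be a maximum point in \eqref{kappa}. We set
\[
D=t^{p-1}+(1-t)^{p-1},\qquad F(\xi)=(p-1)\,\big(\xi^p-|\xi^{p-1}-D|^q\big),\quad\text{for}\ \xi>0.
\]
Then $F(t)=(p-1)\,(t^p-(1-t)^p)$, and $F(\xi)/\xi\to p\,D$ as $\xi\to+\infty$. For $0<\sigma<1$, let $\xi_\sigma$ be the $1-$periodic function which equals $t+(1-t)/\sigma$ on $(0,\sigma)$ and $t$ on $(\sigma,1)$. It has mean $1$, and
\[
\lim_{\sigma\searrow0}\overline{F(\xi_\sigma)}=F(t)+p\,D\,(1-t)=(1-t)^p-t^p+p\,t^{p-1}=\kappa_p.
\]
By mollification, we find a smooth positive $1-$periodic function $\xi$ with $\overline\xi=1$ and $\overline{F(\xi)}>\delta$. For $\ell>0$, we define the $\ell-$periodic functions
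\[
X(r)=\xi(r/\ell)^{p-1},\qquad Z(r)=X(r)-D-\int_0^r\Big(F(\xi(\tau/\ell))-\overline{F(\xi)}\Big)\,d\tau.
\]
The integral is $O(\ell)$, uniformly in $r$. Consequently,
\[
\Ric_0[X]-\Ric_0[Z]=-(X-Z)'+(p-1)\,(X^q-|Z|^q)=\overline{F(\xi)}+O(\ell).
\]
We fix $\ell$ so small that this is everywhere larger than $\delta$. For $\lambda=\E-\delta$, we set
\[
V=\frac{\Ric_0[X]+\Ric_0[Z]+\lambda+\E}{2}.
\]
Then $\Ric_0[Z]<V-\E$ and $\Ric_0[X]>V-\lambda$. Moreover, $V\ge0$ for all large $\E$. Since $\overline{X^{q-1}}=1$, Proposition \ref{prop:periodic} gives \eqref{goal}.
\end{proof}

\subsection{The slab: Theorem \ref{teo:opt} (1) for $p>2$}
We can suppose that $\E=1$. Let $(0,\pi_p)$ be the interval whose first eigenvalue is $1$, and let $\phi_0$ be its positive eigenfunction with unit $L^p$ norm. We take $\omega=\R^{N-2}\times(0,\pi_p)$ and $T=\R\times\omega$, so that $\lambda_{1,p}(T)=1$. Let $\Omega$ and $u>0$ be given by Lemma \ref{lm:core}.

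By multiplying an approximation of $\phi_0$ by a slowly varying function on $\R^{N-2}$, we find a nonnegative $\phi\in C^\infty_0(\omega)$ with
\[
\int_\omega\phi^p\,dx'=1,\qquad\int_\omega|\nabla\phi|^p\,dx'\le2-\lambda,\qquad\int_\omega|\nabla\phi|^{p-2}\,\phi^2\,dx'\ge I_p:=\frac12\int_0^{\pi_p}|\phi_0'|^{p-2}\,\phi_0^2\,d\tau.
\]
We fix $s_0$ large. For $s_1>s_0$, we set
\begin{equation}\label{eta}
\eta(s)=\big(1-{\rm dist}(s,[s_0,s_1])\big)_+.
\end{equation}
We use \eqref{picone2} with $\varphi=\eta(x_1)\,\phi(x')$. By \eqref{low1}, we get
\[
c_p\int_{s_0}^{s_1}\!\int_\omega|\nabla\phi|^{p-2}\,\phi^2\,|\partial_1\log u|^2\,dx'\,dx_1\le2\,(1-\lambda)\,s_1+C,
\]
with $C$ independent of $s_1$. Let $M(s)$ be the mean of $\log u(s,\cdot)$ with respect to the weight $|\nabla\phi|^{p-2}\,\phi^2$. The Cauchy-Schwarz inequality gives
\[
|M(s_1)-M(s_0)|^2\le\frac{s_1\,\big(2\,(1-\lambda)\,s_1+C\big)}{c_p\,I_p}.
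\]
The maximum of $u(s_1,\cdot)$ on the support of $\phi$ is at least $e^{M(s_1)}$. Letting $s_1\to+\infty$, we obtain $\euc(\lambda,1)^2\le2\,(1-\lambda)/(c_p\,I_p)$. Finally, \eqref{dG} and $\alpha_p(\lambda,1)\le1$ give
\[
1-\lambda=G(1,0)-G(1,\alpha_p)\le p\,(p-1)\,2^{p-3}\,\alpha_p(\lambda,1)^2.
\]
This completes the proof of (1).\qed

\subsection{The winding channel: Theorem \ref{teo:opt} (3)}
Again $p>2$ and $\E=1$. In the slab, the gradient of the test function is orthogonal to the direction of decay. In order to use \eqref{low2}, we now make these two directions parallel.

We fix $0<K<p\,(p-1)/2$. Let $\lambda$ be so close to $1$ that $\beta:=\sqrt{(1-\lambda)/K}\le\beta_0(p,K)$. By \eqref{asym} and the arbitrariness of $K$, it is enough to prove that
\begin{equation}\label{goal2}
\inf_{N\ge2}\geo(\lambda,1)\le\beta.
\end{equation}
{\it The open set.} Let $W\ge2$. Let $\Gamma:\R\to\R^2$ be the $C^{1,1}$ curve with unit speed which runs alternately up and down the segments $\{4Wi\}\times[0,W^2]$, $i\in\mathbb{Z}$, in increasing order of $i$. Consecutive segments are joined by half circles of radius $2W$. We denote by $\nu$ its unit normal and by $\varkappa$ its signed curvature. The map
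\[
(s,\sigma)\mapsto\Gamma(s)+\sigma\,\nu(s),\qquad|\sigma|<W+1,
\]
parametrizes an open set $\Sigma\subseteq\R\times(-4W,W^2+4W)$. Its Jacobian $J=1-\varkappa\,\sigma$ lies in $[1/2,3/2]$ for $|\sigma|\le W$. We set $\rho=(N-2)/p$ and
\[
T=\Big\{(x_1,x')\in\R\times\R^{N-1}\,:\,\big(x_1,\,|x'|-\rho+W^2+4W\big)\in\Sigma\Big\}.
\]
We take $N$ so large that $\rho\ge(W+1)\,(W^2+8W)$. Then $T$ is connected and $1\le\rho/|x'|\le1+1/W$ on $T$. For $\varphi\in C^\infty_0(T)$, an integration by parts gives
\[
(N-1)\int_T|\varphi|^p\,dx=-p\int_T|\varphi|^{p-2}\,\varphi\,\langle x',\nabla_{x'}\varphi\rangle\,dx\le(N-2)\,\|\varphi\|_{L^p(T)}^{p-1}\,\|\nabla\varphi\|_{L^p(T)}.
\]
Thus $\lambda_{1,p}(T)\ge1$. Let $\Omega$ and $u>0$ be given by Lemma \ref{lm:core}.
\vskip.2cm\noindent
{\it The test function.} On $T$ we use the coordinates $s$, $\sigma$ and $\vartheta=x'/|x'|$. We denote by $\tau$ the unit vector in the direction of increasing $s$. We fix $s_0$ so large that $\{s>s_0-2\}$ stays away from the ball where $\Omega$ differs from $T$. With $\eta$ as in \eqref{eta}, we take
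\[
\varphi=|x'|^{-\rho}\,\chi(\sigma)\,\eta(s),\qquad\text{where}\ \chi(\sigma)=\min\{1,(W-|\sigma|)_+\}.
\]
By the choice of $\rho$, we have $\varphi^p\,dx=\chi^p\,\eta^p\,J\,ds\,d\sigma\,d\vartheta$. Let $P$ be the restriction of this measure to $\{s_0<s<s_1,\ |\sigma|<W\}$, normalized to have unit mass. On this set we define
\[
z=\nabla\log\varphi,\qquad b=\nabla\log(\varphi/u).
\]
We have $\chi\,|z|\le3$ everywhere, and $z=-\rho\,(0,x')/|x'|^2$ where $|\sigma|<W-1$. Let $\mathcal{G}$ be the set where $|\sigma|<W-1$ and $\Gamma(s)$ lies on a segment. On $\mathcal{G}$, the vector $z$ is parallel to $\tau$ and $|z|\ge1$. For $s_1$ large, we have
\[
P(\mathcal{G}^c)\le\frac CW\qquad\text{and}\qquad\int|z|^p\,dP\le1+\frac CW,\qquad\text{with}\ C=C(p).
\]
The regions where $0<\eta<1$ contribute a bounded amount to the right-hand side of \eqref{picone2}, as $s_1\to+\infty$. Therefore, for $s_1$ large,
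\[
\int\Rem(z,z-b)\,dP\le1-\lambda+\frac{2\,C}{W}=K\,\beta^2+\frac{2\,C}{W}.
\]
On $\mathcal{G}$ we use \eqref{low2}. On $\mathcal{G}^c$ we use H\"older's inequality, together with the bound $c_p\,|b|^p\le\Rem(z,z-b)$ from \eqref{low1}. We obtain
\begin{equation}\label{flux}
\int|\langle b,\tau\rangle|\,dP\le\beta+\frac{C}{K\,\beta\,W}+\left(\frac CW\right)^\frac1q\left(\frac{1+C}{c_p}\right)^\frac1p=:\beta_W.
\end{equation}
{\it Conclusion.} Let $M(s)$ be the mean of $\log(|x'|^{-\rho}/u)$ on the section with parameter $s$, with respect to $\chi^p\,d\sigma\,d\vartheta$. The $s-$derivative of this logarithm is $J\,\langle b,\tau\rangle$. Since $\chi$ is even, we also have $\int\chi^p\,J\,d\sigma=\int\chi^p\,d\sigma$. Thus, by \eqref{flux},
\[
\frac{M(s_1)-M(s_0)}{s_1-s_0}=\int\langle b,\tau\rangle\,dP\le\beta_W.
\]
Hence, for every large $s_1$, the section $\{s=s_1\}$ contains a point where $u\ge c\,e^{-\beta_W\,s_1}$, with $c>0$ independent of $s_1$.

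On $\{s>s_0\}$, let $d$ be the total length of the straight parts of $\Gamma([s_0,s])$. We set $d=0$ elsewhere in $\Omega$. This function is admissible, and $d/s\to(1+2\pi/W)^{-1}$ as $s\to+\infty$. It follows that
\[
\geo(\lambda,1)\le\left(1+\frac{2\pi}{W}\right)\beta_W,
\]
for all $N$ large, depending on $W$. As $W\to+\infty$, we get \eqref{goal2}.\qed

\appendix

\section{Construction of the holes}\label{sec:A}

Results of the following type are classical, see \cite{CM} for $p=2$ and \cite{AB} for nonlinear energies. We include a proof, since we need a variable potential and free boundary values.

\begin{lm}\label{lm:perf}
Let $1<p\le N$, let $U\subseteq\R^N$ be a spherical shell and let $V\in C(\overline U)$ be nonnegative. Then $U$ has a $V-$perforation.
\end{lm}
\begin{proof}
For $j\ge1$, set $\theta_j=1/(j+2)$. Let $C_j$ be a constant for the Poincar\'e inequality
\begin{equation}\label{cube}
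\int_Q|\varphi-m|^p\,dx\le C_j\int_Q|\nabla\varphi|^p\,dx,\qquad Q=\left(-\frac12,\frac12\right)^N,
\end{equation}
where $m$ is the mean of $\varphi$ on $\partial B_{\theta_j}$. We choose $\varepsilon_j\to0$ such that $C_j\,\varepsilon_j^p\to0$. We consider the cubes $Q_c=c+\varepsilon_j\,Q$, with $c\in\varepsilon_j\,\mathbb{Z}^N$, which are contained in $U$. Let $D_c\subseteq Q_c$ be the concentric ball of radius $\theta_j\,\varepsilon_j$. The union $E_j$ of these balls satisfies $|E_j|\to0$.

The $p-$capacity of $\overline{B_r}$ in $B_R$ equals
\[
|\partial B_1|\,\left(\int_r^R\tau^{-\frac{N-1}{p-1}}\,d\tau\right)^{1-p}.
\]
Since $p\le N$, it takes every positive value as $r$ ranges over $(0,R)$. If $V(c)>0$, we can thus choose a concentric closed ball $K_c\subseteq D_c$ whose capacity in $D_c$ is $V(c)\,\varepsilon_j^N$. We let $H_j$ be the union of the balls $K_c$. Property (P3) is clear.

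Let $w_j$ be $1$ minus the capacitary potential of $K_c$ in each corresponding $D_c$, and $w_j=1$ elsewhere. For a Lipschitz $\varphi$, we set $\varphi_j=w_j\,\varphi$. Then $\varphi_j=\varphi$ outside $E_j$, and the norm of $w_j\,\nabla\varphi$ in $L^p(E_j)$ tends to $0$. Since $\int_{D_c}|\nabla w_j|^p\,dx=V(c)\,\varepsilon_j^N$, by Riemann sums we have
\[
\int_{E_j}|\varphi|^p\,|\nabla w_j|^p\,dx\to\int_UV\,|\varphi|^p\,dx.
\]
This proves (P2).

Finally, let $\varphi_j$ be as in (P1), and let $m_c$ be the mean of $\varphi_j$ on $\partial D_c$. Taking spherical means around $c$ does not increase the energy in $D_c$. Hence
\[
\int_{E_j}|\nabla\varphi_j|^p\,dx\ge\sum_cV(c)\,\varepsilon_j^N\,|m_c|^p.
\]
By the rescaled form of \eqref{cube} and Rellich's Theorem, $\sum_cm_c\,1_{Q_c}$ converges to $\varphi$ in $L^p(U)$. So the right-hand side converges to $\int_UV\,|\varphi|^p\,dx$. Moreover, since $|E_j|\to0$, the fields $1_{U\setminus E_j}\,\nabla\varphi_j$ converge weakly in $L^p(U)$ to $\nabla\varphi$. Therefore
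\[
\liminf_{j\to\infty}\int_{U\setminus E_j}|\nabla\varphi_j|^p\,dx\ge\int_U|\nabla\varphi|^p\,dx.
\]
By adding the two estimates, we get (P1).
\end{proof}

\end{document}
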